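# The Weyl law for one-dimensional Stark resonances: arbitrary potentials and the second term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N(r)$ count the resonances of $-d^2/dx^2+x+V$ of modulus at most $r$. Korotyaev proved $N(r)\sim\frac4{3\pi}r^{3/2}$ for compactly supported potentials with a prescribed unbounded singularity at the left endpoint. We prove this law for every nonzero integrable $V$ that decays at $-\infty$ faster than every $e^{-M|x|^{3/2}}$, and show that no fixed $M$ suffices. For every nonzero compactly supported $V$ we obtain the second term $-\frac{a}{2\pi}r^{1/2}$, where $a=\min\operatorname{supp}V$, with an optimal remainder. We also extend Korotyaev's asymptotics of individual resonances to endpoint singularities of every order.

## 1. Results

Let $H_0=-d^2/dx^2+x$ and $H=H_0+V$. Throughout, $V$ is a finite complex Borel measure on $\mathbb R$, with total variation $\|V\|$, such that
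$$\int_{x<0}e^{M|x|^{1/2}}\,d|V|<\infty\quad\text{for all }M. \tag{1}$$
An integrable function is identified with the measure $V\,dx$.

The perturbation determinant of $(H,H_0)$ continues from $\operatorname{Im}\lambda<0$ to an entire function $D$, given by (9) below. As in [K2], *resonances* are the zeros of $D$, counted with multiplicity. For real $V$ these are the zeros of the scattering matrix, that is, the complex conjugates of its poles. Let $N(r)$ be the number of resonances in $|\lambda|\le r$, and put $\omega=e^{2\pi i/3}$.

### Previous results

Let $V\in L^2$ be real and supported in $[0,\gamma]$. Korotyaev [K1] proved $N(r)=O(r^{3/2})$. He also proved a lower bound of this order along a sequence of radii, if $V$ is absolutely continuous on $(0,\gamma)$ and $V(0)\ne0$.

In [K2] he assumed that
$$\widehat V(k):=\int e^{2ikx}\,dV(x)=\frac{C_p}{(-2ik)^p}\bigl(1+O(|k|^{-\sigma})\bigr),\qquad |k|\to\infty,\ \operatorname{Im}k\ge0, \tag{2}$$
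with $C_p\neq0$, $\sigma>0$ and $\frac12<p<1$. He found the asymptotics of the resonances, which form two strings near the rays $\mathbb R_+$ and $\omega\mathbb R_+$, and deduced $N(r)\sim\frac4{3\pi}r^{3/2}$. His hypothesis excludes every bounded potential.

To my knowledge these are the best previous high-energy results. Froese and Herbst [FH] treat bounded compactly supported potentials in a different regime, that of weak fields and bounded energies. Without the field, the counting asymptotics for compactly supported potentials are due to Zworski [Z]. Froese [F] treated some super-exponentially decaying potentials.

### New results

**Theorem 1 (Weyl law and its decay threshold).**

(a) Suppose that $V\ne0$ and
$$\int_{x<0}e^{M|x|^{3/2}}\,d|V|<\infty\quad\text{for all }M. \tag{3}$$
Then $N(r)\sim\frac4{3\pi}r^{3/2}$. For every small $\varepsilon>0$, each of the sectors $|\arg\lambda|<\varepsilon$ and $|\arg\lambda-\frac{2\pi}3|<\varepsilon$ contains asymptotically half of the resonances.

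(b) For every $M>0$ there is a smooth $V$ with $0\le V(x)\le e^{-M|x|^{3/2}}$ and $\limsup r^{-3/2}N(r)>\frac4{3\pi}$.

**Theorem 2 (second term).** Let $V\ne0$ have compact support, and let $a=\min\operatorname{supp}V$.

(a) As $r\to\infty$,
$$N(r)=\frac{4}{3\pi}r^{3/2}-\frac{a}{2\pi}r^{1/2}+o(r^{1/2}). \tag{4}$$
Only $o(r^{1/2})$ of these resonances lie outside the two sectors of Theorem 1.

(b) Let $\lambda_n^+$ be the resonances with $|\arg(\lambda-a)|<\pi/3$, and $\lambda_n^-$ the others. Order each sequence by $|\lambda-a|$. Put $t_n=(3\pi n/2)^{2/3}$, $\omega_+=1$ and $\omega_-=\omega$. Then
$$|\lambda_n^\pm-a|=t_n+o(1),\qquad \frac1n\sum_{j\le n}\bigl|\lambda_j^\pm-a-\omega_\pm t_j\bigr|\to0 .$$

(c) For every positive function $\epsilon(r)\to0$ there is a nonzero real $V\in C_c^\infty$ for which the remainder in (4) is not $O(\epsilon(r)r^{1/2})$.

**Theorem 3 (individual resonances).** Let $V$ be supported in $[0,\gamma]$ and satisfy (2) with any $p\ge0$, $\sigma>0$ and $C_p\ne0$. Put $q=(p+1)/3$, fix a value of $\log C_p$, and set
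$$\zeta_n^+=2\pi n+\frac{\pi(p+2)}2+iq\log(12\pi n)-i\log C_p,\qquad \zeta_n^-=\zeta_n^+-4\pi n-\pi q .$$
Apart from finitely many, the resonances are simple and are the numbers $(\frac34z_n^\pm)^{2/3}$, $n\ge n_0$, where
$$z_n^\pm=\zeta_n^\pm+O(n^{-s/3})\qquad\text{for every }s<\min(\sigma,\tfrac12).$$
If $O(|k|^{-\sigma})$ in (2) is replaced by $o(1)$, the same holds with error $o(1)$.

Theorem 3 covers $x_+^{p-1}\chi(x)$ for every $p>0$, where $\chi\in C_c^\infty$ and $\chi(0)\ne0$. It also covers a point interaction at $0$ plus any $L^1$ potential on $[0,\gamma]$.

For $\frac12<p<1$, [K2, Theorem 1.2] requires the more restrictive bound $s<\min(\sigma,1-p)$. (Its arXiv version has $6\pi n$ in place of $12\pi n$. This comes from writing $2k=(3z)^{1/3}$ for $z=\frac43k^3$, instead of $2k=(6z)^{1/3}$.)

### Sources of the methods

Lemma 4 is a Stark version of the local Borg–Marchenko theorem of Simon [S], proved by adapting Bennewitz's Liouville argument [B]. Theorem 1 uses scaling limits of subharmonic functions, as in [A]. The link between exponential type and support underlies [Z] and [F] as well. The main step towards (4) is Proposition 6, which counts the zeros of $\alpha+\beta e^{-iz}$ without asymptotics or pointwise lower bounds for $\beta$.

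## 2. The determinant

The facts about Airy functions used below are in [O, Ch. 11]. Put
$$u=\mathrm{Ai}(x-\lambda),\qquad w_\pm=\pi(\mathrm{Bi}\pm i\mathrm{Ai})(x-\lambda)=2\pi e^{\pm i\pi/6}\mathrm{Ai}(\omega^{\pm1}(x-\lambda)).$$
These solve the free equation $-y''+xy=\lambda y$. With $W(y_1,y_2)=y_1y_2'-y_1'y_2$, we have $W(u,w_\pm)=1$ and $w_+-w_-=2\pi i\,u$. The kernel
$$K(x,y)=u(x)w_\pm(y)-w_\pm(x)u(y)$$
does not depend on the sign.

For $\zeta=|\zeta|e^{i\theta}$ with $0\le\theta\le2\pi$, let
$$h(\zeta)=\tfrac43|\zeta|^{3/2}\sin\tfrac{3\theta}2,\qquad \Sigma=\{0\le\theta\le\tfrac{2\pi}3\},\qquad h_0=h\,\mathbf 1_\Sigma .$$
Thus $h_0=\max(h,0)$ in the upper half-plane $\mathbb C_+$, and $h_0=0$ in the lower half-plane. Also $h(\bar\omega\zeta)=2h_0(\zeta)-h(\zeta)$, and
$$\partial_xh(\lambda-x)=-2|\operatorname{Im}\sqrt{\lambda-x}|,\qquad |\operatorname{Im}\sqrt{\lambda-x}|\le|\operatorname{Im}\sqrt\lambda|+|x|^{1/2}. \tag{5}$$
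In particular $h(\lambda-x)$ and $h_0(\lambda-x)$ are nonincreasing in $x$. Since $h=0$ on $\mathbb R_+$, both are $O(|x|^{1/2})$ as $x\to-\infty$, locally uniformly in $\lambda$.

Write $\langle\zeta\rangle=1+|\zeta|$ and
$$E(x)=\langle\lambda-x\rangle^{-1/4}e^{h(\lambda-x)/2},\qquad \tilde E(x)=\langle\lambda-x\rangle^{-1/4}e^{-h(\lambda-x)/2}.$$
The global bound $|\mathrm{Ai}(-\zeta)|\le C\langle\zeta\rangle^{-1/4}e^{h(\zeta)/2}$ gives
$$|u|\le CE,\qquad |w_-|\le C\tilde Ee^{h_0(\lambda-x)},\qquad |w_\pm|\le C\tilde E\ \text{ if }\pm\operatorname{Im}\lambda\ge0. \tag{6}$$
Choosing the sign in $K$ according to $\operatorname{Im}\lambda$ and using monotonicity, we get
$$|K(x,y)|\le CE(x)\tilde E(y)\qquad(x\le y,\ \lambda\in\mathbb C). \tag{7}$$

For a free solution $\varphi$, let $\varphi^V$ denote the solution of
$$\varphi^V(x)=\varphi(x)+\int_{y>x}K(x,y)\varphi^V(y)\,dV(y).$$
We use this for $\varphi=u$, and for other $\varphi$ only when $V$ has compact support. The function $\varphi^V$ is continuous and solves $Hy=\lambda y$ in distributions. Wronskians of such solutions are constant.

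Put $f=u^V$ and $v(\lambda)=\int\langle\lambda-x\rangle^{-1/2}d|V|$. By dominated convergence, $v(\lambda)\to0$ as $|\lambda|\to\infty$. By (7), the $n$th term of the Neumann series for $f$ is at most $CE(x)(Cv)^n/n!$. Hence $f$ is entire in $\lambda$, and
$$|f|\le CE,\qquad |f-u|\le Cv(\lambda)E. \tag{8}$$
In this section, constants depend only on an upper bound for $\|V\|$.

Define
$$B=\int uf\,dV,\qquad D_\pm=1+\int w_\pm f\,dV,\qquad D:=D_-=D_+-2\pi iB. \tag{9}$$
These functions are entire by (1), (6) and (8).

For the potentials of [K1, K2], $D_\pm$ are the Fredholm determinants used there, and $D_-/D_+$ is the scattering matrix. This is the Jost–Pais formula; see [GM]. Indeed, for $\pm\operatorname{Im}\lambda>0$ the kernel of $(H_0-\lambda)^{-1}$ is $u(x)w_\pm(y)-K(x,y)\mathbf 1_{y>x}$, a rank-one kernel minus a Volterra kernel.

From (6) and (8),
$$|B|\le C\int e^{h(\lambda-x)}d|V|,\qquad |D-1|\le C\int\frac{e^{h_0(\lambda-x)}}{\langle\lambda-x\rangle^{1/2}}\,d|V|, \tag{10}$$
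$$|D_\pm-1|\le Cv(\lambda)\qquad(\pm\operatorname{Im}\lambda\ge0). \tag{11}$$
If $V'$ is the restriction of $V$ to $[c,\infty)$, then $u^V=u^{V'}$ on $[c,\infty)$. Indicating the potential by a superscript, we obtain
$$|D^V-D^{V'}|\le C\int_{x<c}e^{h_0(\lambda-x)}d|V|. \tag{12}$$
Finally, translating $V$ by $a$ translates all resonances by $a$.

## 3. A uniqueness lemma

**Lemma 4.** Let $c\in\mathbb R$. If $|B(\lambda)|\le Ce^{h(\lambda-c)}$ on $\mathbb C$, then $V=0$ on $(-\infty,c)$. In particular, $B\not\equiv0$ when $V\ne0$.

*Proof.* For $\varphi=u,w_+,w_-$, consider the equation
$$y(x)=\varphi(x)+\int_{t<x}K(t,x)y(t)\,dV(t). \tag{13}$$
We have $|\varphi|/\tilde E\le C(1+e^{h(\lambda-x)})$, which is $|V|$-integrable, locally uniformly in $\lambda$. By (7), the equation for $y/\tilde E$ has a bounded Volterra kernel. So (13) has a unique solution with $y/\tilde E\in L^1(|V|)$, and this solution is entire in $\lambda$. Call the three solutions $g,g_+,g_-$. Then
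$$g_+-g_-=2\pi ig,\qquad |g_\pm|\le C\tilde E\quad(\pm\operatorname{Im}\lambda\ge0).$$
By (9), $f$ solves (13) with $\varphi=D_\pm u-Bw_\pm$. Since $f/\tilde E\in L^1(|V|)$, uniqueness gives
$$D_\pm g=f+Bg_\pm .$$

Fix $x<c$. Then $|B|\le Ce^{h(\lambda-x)}$. Use the last identity in the half-plane $\pm\operatorname{Im}\lambda\ge0$, together with (8) and (11). This gives $|g(x)|\le CE(x)$ for all large $|\lambda|$. Consequently the entire function
$$g(x)w_+(x)-u(x)g_+(x)=g(x)w_-(x)-u(x)g_-(x)$$
is $O(E\tilde E)=O(|\lambda|^{-1/2})$ in both closed half-planes. By Liouville's theorem it vanishes.

Fix a nonreal $\lambda$, so that $u$ has no zeros on $\mathbb R$. On $(-\infty,c)$ we have $g_+=gw_+/u$, and hence $W(g,g_+)=g^2/u^2$. Thus the continuous function $g/u$ is constant there. The constant is nonzero by (13). So $u$ solves both the free and the perturbed equation on $(-\infty,c)$, and $uV=0$ there. ∎

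## 4. Proof of Theorem 1

We use the following compactness theorem [H, Theorem 4.1.9]. A sequence of subharmonic functions on $\mathbb C$ that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function. In particular, if such a sequence converges locally in measure to a finite function, then it converges in $L^1_{\rm loc}$. Its Riesz measures then converge vaguely.

### Part (a)

By (5) and Young's inequality, for every $\varepsilon>0$ and all $x<0$,
$$h(\lambda-x)\le h(\lambda)+\varepsilon|\lambda|^{3/2}+M_\varepsilon|x|^{3/2}.$$
The same holds for $h_0$. So (3) and (10) give
$$\log|B|\le h+o(|\lambda|^{3/2}),\qquad \log|D|\le h_0+o(|\lambda|^{3/2}).$$
We claim that
$$U_R(\zeta):=R^{-3/2}\log|B(R\zeta)|\to h(\zeta)\quad\text{in }L^1_{\rm loc}\text{ as }R\to\infty. \tag{14}$$

By Lemma 4, $B\not\equiv0$. The means of $\log|B|$ over discs centred at $0$ are therefore finite and nondecreasing in the radius. Hence every sequence $R\to\infty$ has a subsequence along which $U_R$ converges to a subharmonic function $U$ with
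$$U\le h,\qquad \int_{|\zeta|<t}U\ge0\quad\text{for all }t>0.$$
It follows that
$$\int_{|\zeta|<t}(h-U)\le Ct^{7/2}. \tag{15}$$

The function $P(k)=h(k^2)-U(k^2)=\frac43\operatorname{Im}k^3-U(k^2)$ is nonnegative and superharmonic in $\mathbb C_+$. Suppose $P\not\equiv0$. Then $P$ has a positive lower bound on $|k-i|\le\frac12$. By the minimum principle, $P(k)\ge c\log\left|\frac{k+i}{k-i}\right|$ outside that disc, with $c>0$. So $P(k)\ge c'\operatorname{Im}k$ for $|k|<\frac12$.

The left side of (15) is then at least $c''t^{5/2}$ for small $t$, a contradiction. Hence $U=h$, which proves (14).

In $\mathbb C_+$ we have $D=D_+-2\pi iB$ with $D_+\to1$ at infinity. In the lower half-plane, $D\to1$. Since $h\ne0$ almost everywhere, $R^{-3/2}\log|D(R\zeta)|\to h_0(\zeta)$ locally in measure. Taking Riesz measures,
$$R^{-3/2}\sum_{D(\lambda)=0}\delta_{\lambda/R}\to\frac1{2\pi}\Delta h_0 .$$
The limit is the measure $\pi^{-1}t^{1/2}dt$ on each of the rays $\mathbb R_+$ and $\omega\mathbb R_+$. Each ray has mass $\frac2{3\pi}$ in the unit disc. This proves (a).

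### Part (b)

Choose $0\le\chi\in C_c^\infty(0,1)$ with $\int\chi=1$, and put
$$Q_L(x)=e^{-2ML^{3/2}}L\,\chi(L(x+L)).$$
For large $L$ we have $Q_L\le e^{-M|x|^{3/2}}$.

Fix a compactly supported $V_0\ne0$, put $V=V_0+Q_L$, and let $L\to\infty$. For fixed nonreal $\zeta$ we have $v(L\zeta)\le C|L\operatorname{Im}\zeta|^{-1/2}\to0$. If $\zeta\in\mathbb C_+$ and $\lambda=L\zeta$, then (8) and the Airy asymptotics show that $u$ and $f$ both equal $\mathrm{Ai}(-L(\zeta+1))(1+o(1))$ on $\operatorname{supp}Q_L$. On $\operatorname{supp}V_0$ we have $f=u^{V_0}$. Hence
$$D^V(L\zeta)=(1+o(1))-2\pi iB^{V_0}(L\zeta)-2\pi i\,e^{-2ML^{3/2}}\mathrm{Ai}(-L(\zeta+1))^2(1+o(1)).$$

Apply $L^{-3/2}\log|\cdot|$ to the three terms. By (14) and the Airy asymptotics, the limits in measure are $0$, $h(\zeta)$ and $h(\zeta+1)-2M$. These are pairwise distinct almost everywhere. In the lower half-plane, $D^V(L\zeta)\to1$. Moreover (10) supplies a locally uniform upper bound. Therefore
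$$L^{-3/2}\log|D^V(L\zeta)|\to\Phi(\zeta):=\max\{h_0(\zeta),\,h_0(\zeta+1)-2M\}\quad\text{in }L^1_{\rm loc}.$$

We have $\Phi\ge h_0$ and $\Phi(0)=0$. By (5), $\Phi>h_0$ far out on the ray $\arg\zeta=\pi/3$. So the mean of $\Phi$ over a large circle exceeds that of $h_0$. By Jensen's formula there are $t,\delta>0$, depending only on $M$, such that the Riesz mass of $\Phi$ in $|\zeta|<t$ exceeds $(\frac4{3\pi}+\delta)t^{3/2}$. Thus, for all sufficiently large $L$, the function $D^{V_0+Q_L}$ has more than $(\frac4{3\pi}+\delta)(tL)^{3/2}$ zeros in $|\lambda|<tL$.

Apply this inductively to $V_j=Q_{L_1}+\dots+Q_{L_j}$, with disjoint supports, and put $V=\sum_jQ_{L_j}$. By (12), on $|\lambda|\le tL_j$,
$$|D^V-D^{V_j}|\le C\sum_{i>j}\exp\bigl(C_jL_i^{1/2}-2ML_i^{3/2}\bigr),$$
where $C_j$ depends only on $tL_j$. If the $L_i$ grow fast enough, Rouché's theorem preserves all the lower bounds for the numbers of zeros. ∎

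## 5. Counting the zeros of $\alpha+\beta e^{-iz}$

Write $\mathrm{Disc}(z_0,\rho)$ for a closed disc, and $[\arg F]_\Gamma$ for the increment of $\arg F$ along a curve $\Gamma$. The next lemma combines classical arguments of Jensen, Borel–Carathéodory and Cartan; compare [L]. Its constants are absolute.

**Lemma 5.** Let $A\ge1$. Let $F$ be holomorphic on $\mathrm{Disc}(z_0,10\rho)$, with $|F|\le e^A$ there and $\max_{\mathrm{Disc}(z_0,\rho)}|F|\ge e^{-A}$. Then the following hold in $\mathrm{Disc}(z_0,2\rho)$.

(a) $F$ has at most $CA$ zeros.

(b) $|[\arg F]_\Gamma|\le CA$ for every segment or circular arc $\Gamma$ that avoids the zeros.

(c) Suppose $A\le c_0\rho$, where $c_0>0$ is a small absolute constant. Then there are a $\frac18$-Lipschitz function $\psi$ with $|\psi|\le CA\log\rho$, and a union $\mathcal E$ of discs whose radii sum to at most $CA$, such that
$$\log|F|\le\psi\ \text{ everywhere},\qquad \log|F|\ge\psi-C_0A\ \text{ off }\mathcal E.$$

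*Proof.* Choose $z_*\in\mathrm{Disc}(z_0,\rho)$ with $|F(z_*)|\ge e^{-A}$. Let $z_1,\dots,z_n$ be the zeros in $\mathrm{Disc}(z_*,4\rho)$. Jensen's formula on $\mathrm{Disc}(z_*,9\rho)$ gives $n\le CA$.

Divide $F$ by $\prod_j\frac{z-z_j}\rho$. By the maximum principle, the quotient has modulus at most $e^A$ on $\mathrm{Disc}(z_*,9\rho)$. At $z_*$ its modulus is at least $4^{-n}e^{-A}$. The Borel–Carathéodory inequality gives, on $\mathrm{Disc}(z_*,3\rho)\supset\mathrm{Disc}(z_0,2\rho)$,
$$F=e^{g}\prod_{j=1}^n\frac{z-z_j}{\rho},\qquad |\operatorname{Re}g|\le CA,\quad |g'|\le CA/\rho .$$
This proves (a). It also proves (b), because each linear factor contributes a bounded increment.

For (c), put
$$\psi(z)=\operatorname{Re}g(z)+\sum_{j=1}^n\log\frac{|z-z_j|+16n}{\rho}.$$
Its Lipschitz constant is at most $CA/\rho+\frac1{16}\le\frac18$. Clearly $\log|F|\le\psi$ and $|\psi|\le CA\log\rho$.

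Call an open disc of integer radius $m\ge1$ *heavy* if it contains at least $m$ of the $z_j$. Choose disjoint heavy discs successively, each of the largest possible radius. Their radii sum to at most $n$. Let $\mathcal E$ be the union of their concentric doubles. Every heavy disc meets a chosen disc of at least the same radius, so its centre lies in $\mathcal E$.

For $z\notin\mathcal E$, the $m$th nearest $z_j$ is therefore at distance at least $m$. Hence
$$\psi-\log|F|\le\sum_{m=1}^n\log\frac{17n}{m}\le n\log(17e).\qquad∎$$

Let $\Omega\subset\mathbb C_+$ be an open sector with vertex $0$. A function $F$, holomorphic for large $z\in\Omega$, has *property (L) in $\Omega$* if it is bounded for large $z\in\Omega$ and
$$X^{-1/3}\log\max_{XS}|F|\to0\quad(X\to\infty)\qquad\text{for every closed disc }S\subset\Omega .$$
Property (L) is preserved by adding a function that is $O(e^{-\operatorname{Im}z/2})$. Covering a compact set by finitely many small discs and applying Lemma 5 with $A=o(X^{1/3})$ gives the following.

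$(*)$ *If $F$ has property (L) in $\Omega$ and $S\subset\Omega$ is compact, then $F$ has $o(X^{1/3})$ zeros in $XS$. Also $[\arg F]_\Gamma=o(X^{1/3})$, uniformly over zero-free segments $\Gamma\subset XS$.*

**Proposition 6.** Let $\alpha,\beta$ be holomorphic for $|\arg z|<\pi/4$, $|z|>R_0$. Assume that:

1. $|\alpha|+|\beta|\le C\exp(C|\operatorname{Im}z|\,|z|^{-2/3})$;
2. $\alpha\to1$ as $z\to\infty$ with $\operatorname{Im}z\le0$;
3. $\beta$ has property (L) in $0<\arg z<\pi/4$.

Let $0<\varepsilon_0<\pi/4$. Then $F=\alpha+\beta e^{-iz}$ has
$$\frac X{2\pi}+o(X^{1/3})$$
zeros in $\{|\arg z|<\varepsilon_0,\ 2R_0<|z|\le X\}$.

*Proof.* The function $Fe^{iz}=\beta+\alpha e^{iz}$ has property (L). Also $F\to1$ in closed subsectors of $-\pi/4<\arg z<0$.

Fix $0<\varepsilon<\min(\varepsilon_0,\frac1{100})$ such that $F$ has no zeros on $\arg z=\pm\varepsilon$. Below, constants are independent of $\varepsilon$, and $X$ is large in terms of $\varepsilon$.

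*Step 1: good arcs.* Lemma 5 applies to both $\alpha$ and $\beta$ with
$$z_0=X,\qquad \rho=2\varepsilon X,\qquad A=C\varepsilon X^{1/3}.$$
Assumption 1 gives the upper bounds, and assumptions 2 and 3 give the lower bounds. Let $\psi_\alpha,\psi_\beta,\mathcal E_\alpha,\mathcal E_\beta$ be given by Lemma 5(c).

Put $\Gamma_Y=\{Ye^{i\theta}:|\theta|\le\varepsilon\}$, oriented upwards. Call $Y=X+O(A)$ *good* if $\Gamma_Y$ avoids $\mathcal E_\alpha\cup\mathcal E_\beta$ and the zeros of $F$. The excluded radii have measure $O(A)$, so there are good radii on both sides of $X$. Their arcs lie in $\mathrm{Disc}(X,\rho)$.

*Step 2: the argument along a good arc.* We show that
$$[\arg F]_{\Gamma_Y}=Y-Y\cos\varepsilon+O(A). \tag{16}$$

The function $\tau=\operatorname{Im}z+\psi_\beta-\psi_\alpha$ increases along $\Gamma_Y$, at rate at least $\cos\varepsilon-\frac14\ge\frac12$ per unit length. Moreover $\tau=\operatorname{Im}z+O(A\log X)$. Put $A_1=C_0A+1$. There are then unique points $z',z''\in\Gamma_Y$ with $\tau(z')=-A_1$ and $\tau(z'')=A_1$. They cut $\Gamma_Y$ into three arcs.

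On the first arc, $|\beta e^{-iz}|\le|\alpha|/e$. By Lemma 5(b) for $\alpha$, the increment of $\arg F$ is $O(A)$.

On the third arc, $|\alpha|\le|\beta e^{-iz}|/e$. By Lemma 5(b) for $\beta$, the increment is $\operatorname{Re}z''-Y\cos\varepsilon+O(A)$. Since $\operatorname{Im}z''=O(A\log X)$, we have
$$0\le Y-\operatorname{Re}z''\le(\operatorname{Im}z'')^2/Y=o(1).$$

The middle arc has length at most $4A_1$. On $\mathrm{Disc}(z',40A_1)\subset\mathrm{Disc}(X,2\rho)$, the Lipschitz bounds and $\tau(z')=-A_1$ give
$$|F|\le e^{\psi_\alpha}+e^{\psi_\beta+\operatorname{Im}z}\le e^{\psi_\alpha(z')+CA}.$$
At the centre, $|F(z')|\ge\frac12|\alpha(z')|\ge e^{\psi_\alpha(z')-CA}$. Apply Lemma 5(b) to $e^{-\psi_\alpha(z')}F$, with centre $z'$ and radius $4A_1$. The increment on the middle arc is $O(A)$. This proves (16).

*Step 3: the count.* Take good radii $Y_1$ near $X$ and $Y_2$ near $2X$. Apply the argument principle to $\{Y_1<|z|<Y_2,\ |\arg z|<\varepsilon\}$. The contributions are as follows.

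- The lower side contributes $o(1)$, since $F\to1$ there.
- The upper side, traversed inwards, contributes $(Y_2-Y_1)\cos\varepsilon+o(X^{1/3})$, by $(*)$ for $Fe^{iz}$.
- The two arcs contribute $(Y_2-Y_1)(1-\cos\varepsilon)+O(\varepsilon X^{1/3})$, by (16).

The region therefore contains $X/2\pi+O(\varepsilon X^{1/3})$ zeros. Good radii exist on both sides of $X$ and of $2X$, so the same count holds for $\{X<|z|\le2X,\ |\arg z|<\varepsilon\}$.

By $(*)$ above the real axis, and since $F\to1$ below it, enlarging the angle from $\varepsilon$ to $\varepsilon_0$ adds $o(X^{1/3})$ zeros. Since $\varepsilon$ can be arbitrarily small, $\{X<|z|\le2X,\ |\arg z|<\varepsilon_0\}$ contains $X/2\pi+o(X^{1/3})$ zeros. Summing over dyadic intervals finishes the proof. ∎

## 6. Proof of Theorem 2

First assume $a=0$ and $\operatorname{supp}V\subset[0,\gamma]$. By (10),
$$|B|\le Ce^{h},\qquad |D-1|\le C\langle\lambda\rangle^{-1/2}e^{h_0}.$$
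So only finitely many resonances lie outside $\Sigma$. We use the variables
$$k=\sqrt\lambda,\qquad z=\tfrac43k^3,\qquad \arg z=\tfrac32\arg\lambda,$$
and keep the same letter for a function in each variable. The sector $\Sigma$ corresponds to $0\le\arg z\le\pi$, and there $h=\operatorname{Im}z$.

### 6.1. The interior of $\Sigma$ and the ray $\omega\mathbb R_+$

The function $b(k)=-2\pi iB(k^2)e^{4ik^3/3}$ is entire, bounded for $\operatorname{Im}k\ge0$, and not identically zero. We have
$$D=D_++b\,e^{-iz}. \tag{17}$$

By the Nevanlinna factorization and the formula for the mean type [dB, Theorems 9 and 10], any such function satisfies, for some $c\ge0$,
$$\lim_{R\to\infty}\frac2{\pi R}\int_0^\pi\log|b(Re^{i\theta})|\sin\theta\,d\theta=-2c,\qquad |b(k)|\le Ce^{-2c\operatorname{Im}k}\quad(\operatorname{Im}k\ge0).$$
The inequality and (5) give $|B(\lambda)|\le Ce^{h(\lambda-c)}$. Since $0\in\operatorname{supp}V$, Lemma 4 forces $c=0$.

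It follows that $b$, as a function of $z$, has property (L) in $\mathbb C_+$. Otherwise we would have $\log|b(Re^{i\theta})|\le-\delta R$ for $\theta$ in a fixed interval and a sequence $R\to\infty$. As $b$ is bounded, this would make the limit above negative.

Hence
$$G:=De^{iz}=b+D_+e^{iz}$$
is bounded in $\mathbb C_+$ and has property (L) there. By $(*)$ and dyadic summation, $D$ has $o(X^{1/3})$ zeros in $\{\varepsilon\le\arg z\le\pi-\varepsilon,\ |z|\le X\}$.

For $|\arg z-\pi|<\pi/4$ we have $\lambda\in\mathbb C_+$. So $D_+\to1$ and $b$ is bounded there. The reflection $F(z)\mapsto\overline{F(-\bar z)}$ preserves $e^{-iz}$. Proposition 6 thus applies to the reflection of (17). It gives $X/2\pi+o(X^{1/3})$ zeros of $D$ in $\{|\arg z-\pi|<\varepsilon,\ |z|\le X\}$.

### 6.2. The ray $\mathbb R_+$

Below this ray the coefficients in (17) do not obey assumption 1, so we use a second decomposition.

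Let $|\arg z|<\pi/4$. Uniformly for bounded $x$,
$$w_\pm=\sqrt\pi\,e^{\pm i\pi/4}k^{-1/2}e^{\pm iz/2}\varphi_\pm,\qquad \varphi_\pm(x)=e^{\mp ikx}(1+O(k^{-1})).$$
Since $2\pi if=w_+^V-w_-^V$, formula (9) becomes
$$D=\alpha+\beta e^{-iz},\qquad \alpha=1+\frac1{2ik}\int\varphi_-\varphi_+^V\,dV,\qquad \beta=\frac1{2k}\int\varphi_-\varphi_-^V\,dV. \tag{18}$$

By (5) and (7), for bounded $x\le y$ and all large $|\lambda|$,
$$|K(x,y)|\le C|k|^{-1}e^{|\operatorname{Im}k|(y-x)}. \tag{19}$$
Iteration gives $|\varphi_\pm^V(x)|\le Ce^{|\operatorname{Im}k|(2\gamma-x)}$ on $[0,\gamma]$. When $\pm\operatorname{Im}k\le0$ it gives the better bound $|\varphi_\pm^V(x)|\le C|e^{\mp ikx}|$. Therefore
$$|\alpha-1|+|\beta|\le C|k|^{-1}e^{2\gamma|\operatorname{Im}k|}. \tag{20}$$
Moreover $\alpha=1+O(k^{-1})$ for $\operatorname{Im}k\le0$, and $\beta=O(k^{-1})$ for $\operatorname{Im}k\ge0$.

Since $|\operatorname{Im}k|\le C|\operatorname{Im}z||z|^{-2/3}$ in this sector, assumptions 1 and 2 of Proposition 6 hold. For $0<\arg z<\pi/4$, comparing (17) and (18) gives
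$$\beta-b=(D_+-\alpha)e^{iz}=O(e^{-\operatorname{Im}z/2}).$$
So assumption 3 holds too. Thus $D$ has $X/2\pi+o(X^{1/3})$ zeros in $\{|\arg z|<\varepsilon,\ |z|\le X\}$.

### 6.3. Parts (a) and (b)

Put $X=\frac43r^{3/2}$ and translate back to general $a$. We have proved
$$\#\{n:|\lambda_n^\pm-a|\le r\}=\frac2{3\pi}r^{3/2}+o(r^{1/2}). \tag{21}$$
We have also proved that all but $o(r^{1/2})$ of these resonances satisfy $|\arg(\lambda_n^\pm-a)-\arg\omega_\pm|<\varepsilon$. For those that do,
$$|\lambda_n^\pm|=|\lambda_n^\pm-a|+a\operatorname{Re}\omega_\pm+O(\varepsilon)+o(1).$$
As $\varepsilon$ is arbitrary, (21) yields
$$N(r)=\frac2{3\pi}\Bigl[(r-a)^{3/2}+(r+\tfrac a2)^{3/2}\Bigr]+o(r^{1/2}).$$
This is (4), and (a) follows. Inverting (21) gives $|\lambda_n^\pm-a|=t_n+o(1)$.

For the second assertion of (b), let $a=0$ again, and let $z_j$ be the zeros of $G$ in $\mathbb C_+$. By property (L) there is $z_*\in\mathrm{Disc}(iX,X/2)$ with $\log|G(z_*)|\ge-o(X^{1/3})$. Since $G$ is bounded,
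$$\log|G(z_*)|\le C+\sum_j\log\Bigl|\frac{z_*-z_j}{z_*-\bar z_j}\Bigr|\le C-\sum_j\frac{2\operatorname{Im}z_*\operatorname{Im}z_j}{|z_*-\bar z_j|^2}.$$
Hence $\sum_{|z_j|\le X}\operatorname{Im}z_j=o(X^{4/3})$.

If $\lambda_n^\pm\in\Sigma\setminus\{0\}$ corresponds to $z$, then $\bigl|\lambda_n^\pm-\omega_\pm|\lambda_n^\pm|\bigr|\le C|z|^{-1/3}\operatorname{Im}z$. Dyadic summation and (21) give
$$\sum_{j\le n}\bigl|\lambda_j^\pm-\omega_\pm|\lambda_j^\pm|\bigr|=o(n).$$
Together with $|\lambda_j^\pm|=t_j+o(1)$, this proves (b).

### 6.4. Part (c)

Let $\chi_j\ge0$ be smooth with support $[2^{-j},2^{1-j}]$. We choose $c_j>0$ and radii $r_j>j$ inductively.

Given $c_1,\dots,c_j$, apply (4) to $V_j=\sum_{i\le j}c_i\chi_i$, for which $a=2^{-j}$. We find $r_j$ such that $D^{V_j}$ has no zeros on $|\lambda|=r_j$ and
$$\Bigl|N^{V_j}(r_j)-\frac4{3\pi}r_j^{3/2}\Bigr|>j\,\epsilon(r_j)\,r_j^{1/2}.$$
Take the later $c_i$ so small that $V=\sum c_i\chi_i$ is smooth and $N^V(r_j)=N^{V_j}(r_j)$ for every $j$. This is possible by (12) and Rouché's theorem. Since $\min\operatorname{supp}V=0$, the remainder in (4) is not $O(\epsilon(r)r^{1/2})$. ∎

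## 7. Proof of Theorem 3

Only finitely many resonances lie outside $\Sigma$, so it suffices to consider large $z$ with $0\le\arg z\le\pi$.

For $\arg z\le\pi/8$, use (18) and put $\varphi=\varphi_-$. For $\arg z>\pi/8$, use (17), write $\alpha=D_+$ and $\beta=b$, and define $\varphi$ by
$$u=\frac{e^{i\pi/4}}{2\sqrt{\pi k}}\,e^{-iz/2}\varphi .$$
In both cases $\varphi$ is a free solution, $\varphi(x)=e^{ikx}(1+O(k^{-1}))$ on $[0,\gamma+1]$, and
$$D=\alpha+\beta e^{-iz},\qquad \beta=\frac{J(V)}{2k},\qquad J(V):=\int\varphi\,\varphi^V\,dV .$$
The direct estimate $J(V)=\widehat V(k)+O(k^{-1})$ is insufficient when $p\ge1$. The next lemma improves it.

**Lemma 7.** If $\widehat V(\xi)=O(|\xi|^{-p})$ for real $\xi\to\pm\infty$, then
$$J(V)=\widehat V(k)+O(|k|^{-p-s})$$
for every $s<\frac12$, uniformly for $0\le\arg z\le\pi$.

*Proof.* Put $R(V)=J(V)-\widehat V(k)$. Since $\operatorname{Im}k\ge0$, (19) shows that $\varphi^V/\varphi$ solves a Volterra equation with free term $1$ and kernel $O(k^{-1})$. So for $V,V'$ in a bounded set of measures on $[0,\gamma+1]$,
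$$\varphi^V/\varphi=1+O(k^{-1}),\qquad (\varphi^V-\varphi^{V'})/\varphi=O(k^{-1}\|V-V'\|).$$
Hence
$$|R(V)-R(V')|\le C|k|^{-1}\|V-V'\|. \tag{22}$$
Taking $V'=0$ proves the lemma for $p\le\frac12$.

Let $p>\frac12$. Fix $0<\tau<p-\frac12$ and $0<\theta<1$. Then $V$ belongs to the Sobolev space $H^\tau$. Choose $\varrho\in C_c^\infty(0,1)$ with integral $1$ and vanishing moments of orders $1,\dots,\lceil\tau\rceil$. Put
$$t=|k|^{-\theta},\qquad \kappa=(t|k|)^{-1}=|k|^{\theta-1},\qquad V_1=V*\bigl(t^{-1}\varrho(\cdot/t)\bigr).$$
Then $V_1$ is supported in $(0,\gamma+1)$, and
$$\|V-V_1\|\le C\|V-V_1\|_{L^2}\le Ct^\tau,\qquad \partial^jV_1=O(t^{-1-j}),\qquad \widehat V_1(k)=\widehat V(k)\widehat\varrho(tk)=O(|k|^{-\infty}).$$

We now use the WKB iteration to construct a potential $V_2$, very close to $V_1$, with $J(V_2)=0$.

Let $Q=\varphi'/\varphi$. Then $Q(x)=\mu(\lambda-x)$, where $\mu$ is a logarithmic derivative of an Airy function. It satisfies $\mu(\zeta)\sim i\sqrt\zeta$ in a sector slightly larger than the one in use. Cauchy's estimates give $\partial_x^j(1/Q)=O(k^{-1})$ on $[0,\gamma+1]$ for all $j$. Define
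$$y_0=0,\qquad y_{n+1}=\frac{V_1-y_n'-y_n^2}{2Q}.$$
Each $y_n$ is supported in $\operatorname{supp}V_1$. The differences $d_n=y_{n+1}-y_n$ satisfy
$$d_0=\frac{V_1}{2Q},\qquad d_n=-\frac{d_{n-1}'+d_{n-1}(y_n+y_{n-1})}{2Q}.$$
By induction, $\partial^jd_n=O(\kappa^{n+1}t^{-j})$ for all $n$ and $j$. Set
$$V_2=y_n'+2Qy_n+y_n^2=V_1-2Qd_n,\qquad\text{so that}\qquad \|V_2-V_1\|=O(|k|\kappa^{n+1}).$$

Direct differentiation shows that $\varphi^{V_2}=\varphi\exp(-\int_x^\infty y_n)$. This is a constant multiple of $\varphi$ on each side of $\operatorname{supp}V_1$. Therefore
$$J(V_2)=\int W(\varphi,\varphi^{V_2})'\,dx=0 .$$
Since $n$ is arbitrary, (22) and the bound on $\widehat V_1(k)$ give $R(V_1)=O(|k|^{-\infty})$. Using (22) once more, $R(V)=O(|k|^{-1-\theta\tau})$. Finally, $1+\theta\tau$ can be taken arbitrarily close to $p+\frac12$. ∎

Fix $0<s<\min(\sigma,\frac12)$, and let $\eta$ denote any quantity that is $O(|z|^{-s/3})$. In the $o(1)$ version of the theorem, let $\eta$ denote $o(1)$. By Lemma 7, (2) and $2k=(6z)^{1/3}$,
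$$\beta=\beta_0(1+\eta),\qquad \beta_0=C_pe^{i\pi p/2}(6z)^{-q}.$$

At a large zero of $D$, (11) and (20) give
$$c|z|^{-q}\le|\beta|=|\alpha|e^{-\operatorname{Im}z}\le Ce^{-\operatorname{Im}z/2}.$$
Hence $\operatorname{Im}z=O(\log|z|)$. In any region $0\le\operatorname{Im}z\le C\log|z|$, the same estimates give $\alpha=1+O(k^{-1})$. There
$$\frac{De^{iz}}{\alpha\beta_0}=1+\eta-e^{i\Theta(z)},\qquad \Theta(z)=z-iq\log(6z)-\frac{\pi(p+2)}2+i\log C_p. \tag{23}$$
Substitution shows that $\Theta(\zeta_n^\pm)=\pm2\pi n+O(n^{-1}\log n)$.

By (23), every large zero satisfies $\Theta(z)=\pm2\pi n+\eta$ for some large $n$. This gives first $z=\pm2\pi n+O(\log n)$, and then $z=\zeta_n^\pm+\eta$.

Conversely, for large $n$ the disc $|z-\zeta_n^\pm|\le1$ lies in $\mathbb C_+$. On it the function in (23) equals $1-e^{i(z-\zeta_n^\pm)}+o(1)$. By Rouché's theorem the disc contains exactly one zero, counted with multiplicity. ∎
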